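\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Homeo}{\mathrm{Homeo}_{\Z}}
\newcommand{\Diff}{\mathrm{Diff}_{\Z}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mN}{\mathcal{N}}

\title[Spaces of left orderings of arbitrary rank]{Construction of spaces of left orderings of arbitrary Cantor--Bendixson rank via central amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
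We prove that every compact, metrizable, totally disconnected space is homeomorphic to an open and closed subset of the space of left orderings of a group with six generators. We also prove that every countable ordinal is the Cantor--Bendixson rank of the space of left orderings of such a group. The groups are amalgamated free products whose factors share a cofinal central element.
\end{abstract}

\maketitle

\section{Introduction}

A {\em left ordering} of a group $G$ is a total ordering preserved by all left multiplications. The left orderings of $G$ form a space $\LO(G)$, whose topology is generated by the open and closed sets
\[ U_g=\{<\ \in \LO(G) \mid 1<g\}. \]
All groups whose orderings we study are countable. For such a group, Sikora showed that $\LO(G)$ is a compact, metrizable and totally disconnected space \cite{si}, and Linnell showed that it is never countably infinite \cite{l}. A basic problem is to find out what else can be said about its topology.

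The first invariant to consider is the following. For a compact metrizable space $K$, let $K^{(0)}=K$, let $K^{(\alpha+1)}$ be the set of non-isolated points of $K^{(\alpha)}$, and take intersections at limit ordinals. The {\em Cantor--Bendixson rank} $\CB(K)$ is the least $\alpha$ with $K^{(\alpha)}=K^{(\alpha+1)}$. It is a countable ordinal. Which ordinals are ranks of spaces of left orderings? See Clay and Reimer \cite{cr} for a discussion of this invariant. The earlier results fall into three classes.

\begin{enumerate}
\item {\em Rank zero.} The space $\LO(G)$ is a Cantor set for $\Z^n$ with $n\geq 2$ \cite{si}, for non-abelian free groups \cite{n1}, for free products of non-trivial left-orderable groups \cite{r}, for closed orientable hyperbolic surface groups \cite{abr}, and for virtually solvable groups with infinitely many left orderings \cite{rt}.

\item {\em Positive rank.} Tararin's groups have finitely many left orderings (see \cite{dnr}), and so give rank one. Isolated points in infinite spaces of orderings were found for braid groups \cite{dd}, for central extensions of Hecke groups \cite{n2}, for Ito's amalgamated free products \cite{i1,i2}, and for $F_{2n}\times\Z$ \cite{mr}. These results show that the rank is at least one.

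\item {\em Bi-orderings.} For the smaller space of two-sided invariant orderings, Kazmi realized every finite rank $n\geq 2$ by a countable group, building on an example of Buttsworth \cite{ka}. His spaces are countably infinite, which cannot happen for left orderings.
\end{enumerate}

To our knowledge, no countable group was known for which $\LO(G)$ has rank greater than one. Thus it remained possible that deleting the isolated points of $\LO(G)$ always leaves a Cantor set or nothing. We show that, on the contrary, the local topology of $\LO(G)$ is subject to no restriction beyond Sikora's, even when $G$ is finitely generated.

\begin{theorem}[Realization via central amalgamation]
\label{thm:main}
Let $K$ be a non-empty, compact, metrizable, totally disconnected space. There is a group $X$ with elements $z$ and $c$ which have the following properties.
\begin{enumerate}
\item[(i)] $X$ is generated by six square roots of $z$.
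\item[(ii)] The subset $U_z\cap U_c$ of $\LO(X)$ is homeomorphic to $K$. Every ordering in this subset has $c$ as its minimal positive element.
\item[(iii)] $\LO(X)$ is the disjoint union of a Cantor set and countably many open and closed sets, each of which is a copy of $K$ or a single point.
\item[(iv)] $\CB(\LO(X))=\max\{1,\CB(K)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:rank}
An ordinal is the Cantor--Bendixson rank of the space of left orderings of a finitely generated group if and only if it is countable.
\end{corollary}

The construction grows out of Ito's partially central cyclic amalgamation \cite{i1}. Ito glues two ordered groups along a cofinal element $z$, and pins down the ordering of the amalgam by declaring one new element to be positive. This element becomes the minimal positive element. One of his simplest examples is
\[ B=\langle r_1,r_2,r_3 \mid r_1^2=r_2^2=r_3^2\rangle, \qquad z=r_i^2, \]
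where the minimal positive element is $p=r_1r_2^{-1}r_3^{-1}$. The group $B$ acts on the line with $z$ as the unit translation. The element $p$ has one fixed point modulo $\Z$ and moves every other point down. Hence, among the orderings read from this action, only one has $z>1$ and $p>1$.

We replace $p$ by an element $c$ which fixes a copy of $K$ and moves every other point down. Two things must then be arranged. Every ordering with $z>1$ must come from one action, and the stabilizer of each point of $K$ must be exactly $\langle c\rangle$. We obtain both by amalgamating twice with $B$:
\[ G=\langle c,z\rangle *_{\langle z\rangle}B, \qquad X=G*_H B. \]
Here $\langle c,z\rangle\cong\Z^2$, and $H$ is the direct product of $\langle z\rangle$ and a free group of infinite rank. The relations coming from $H$ make the action unique. Finitely many of them always leave enough freedom to control the stabilizers. We do not use Ito's normal forms, and we do not claim that our positive cones are finitely generated.

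Several other ideas are borrowed. The dynamical explanation of isolated orderings is due to Mann and Rivas \cite{mr} and to Matsumoto \cite{ma}. Amalgamation over subgroups larger than $\langle z\rangle$ appears in \cite{i2}. Constraining all circle actions of a group by adding relations is Calegari's dynamical forcing \cite{ca}. The supremum formula in Section \ref{sec:proof} is Ghys's construction of semiconjugacies \cite{gh}. Perturbations of actions of free and amalgamated products are used in \cite{gh,r,abr,kkm}.

Section \ref{sec:const} contains the proof of Theorem \ref{thm:main}. Its main technical step is Proposition \ref{prop:generic}, which describes all point stabilizers of an amalgam in general position. In Section \ref{sec:exam} we apply the theorem to particular spaces $K$ and deduce Corollary \ref{cor:rank}.

\section{Construction of the groups}
\label{sec:const}

Let $\Homeo$ be the group of increasing homeomorphisms of $\R$ which commute with $z(x)=x+1$, with the topology of uniform convergence. Let $\Diff$ be its subgroup of $C^1$ diffeomorphisms, with the $C^1$ topology. Both are completely metrizable topological groups.

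Each group below has a distinguished central element, also written $z$. An {\em action} is a homomorphism to $\Homeo$ which sends $z$ to $z$. A bar denotes passage to the quotient by $\langle z\rangle$, which acts on $S^1=\R/\Z$. For unbarred elements and groups, fixed point sets $\Fix(g)$ and stabilizers $G_x$ refer to the action on $\R$.

\subsection{Tame actions}

We begin with the conditions which will be preserved throughout the construction.

\begin{definition}
Let $G$ be a countable group with an action. Let $\Sigma\subset G$ be a non-empty finite set such that each $\sigma\in\Sigma$ satisfies $\sigma(x)\leq x$ for all $x$, and has a non-empty, nowhere dense set of fixed points. We say that the action is {\em tame}, with {\em special elements} $\Sigma$, if the following conditions hold.
\begin{description}
\item[{[CYC]}] Any two elements with a common fixed point generate a cyclic group.
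\item[{[SP]}] If $\sigma\in\Sigma$ and $x\in\Fix(\sigma)$, then $G_x=\langle\sigma\rangle$.
\item[{[TR]}] If $g$ is not conjugate into $\langle\sigma\rangle$ for any $\sigma\in\Sigma$, then $\Fix(g)$ lies in the closure of $\{x \mid g(x)>x\}$.
\end{description}
\end{definition}

In a tame action every non-trivial element has a nowhere dense fixed point set. In particular the action is faithful, and by Baire's theorem the points with trivial stabilizer are dense. We have two building blocks.

\begin{example}
\label{exam:B}
Identify $S^1$ smoothly with the boundary of the hyperbolic plane. Let $\bar r_1,\bar r_2,\bar r_3\in \mathrm{PSL}(2,\Z)$ be the involutions which preserve the three sides of the ideal triangle $(0,1,\infty)$. They generate a Fuchsian group $\bar B\cong \Z/2*\Z/2*\Z/2$ with this triangle as a fundamental domain, and with one cusp. Its preimage in $\Homeo$ is the group $B$ of the introduction, where $r_i$ is the lift with $r_i^2=z$.

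Let $p$ generate the stabilizer of a lift of a parabolic fixed point, and choose it so that $p(x)\leq x$. All stabilizers in $B$ are cyclic. An element which has a fixed point and is not conjugate into $\langle p\rangle$ is the lift of a hyperbolic element. So the action of $B$ is tame, with special element $p$.
\end{example}

\begin{example}
\label{exam:C}
Embed $K$ in a Cantor subset of $(0,1)$ of upper box dimension less than $1/2$, for instance a two-piece self-similar set with ratio $1/5$. Take a smooth $1$-periodic function $f\geq0$ with $|f'|<1$ whose zero set is $K+\Z$, and put $c(x)=x-f(x)$. Then $C=\langle c,z\rangle\cong\Z^2$ is a subgroup of $\Diff$. The stabilizer of a point is $\langle c\rangle$ on $K+\Z$ and is trivial elsewhere. So the action of $C$ is tame, with special element $c$.
\end{example}

\subsection{A criterion determining the space of orderings}

Suppose that a group $X$ has an action. We call $x\in\R$ a {\em base point} of a left ordering $<$ if $g>1$ implies $g(x)\geq x$. The orderings with base point $x$ correspond bijectively to the left orderings of $X_x$: an element is positive if it moves $x$ up, or if it fixes $x$ and is positive in $X_x$. All these orderings belong to $U_z$. We consider the following rigidity condition.
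\begin{description}
\item[{[RIG]}] Every ordering in $U_z$ has a base point, which is unique modulo $\Z$.
\end{description}

\begin{proposition}
\label{prop:criterion}
Suppose that $X$ has a tame action satisfying {\bf [RIG]}. Let $\Sigma^X$ be the set of conjugates of the special elements.
\begin{enumerate}
\item The sets $U_z\cap U_\sigma$, for $\sigma\in\Sigma^X$, are pairwise disjoint. The set $U_z\cap U_\sigma$ is homeomorphic to $\Fix(\sigma)/\Z$, and its members have $\sigma$ as their minimal positive element.
\item The complement $\mP$ of their union in $U_z$ is a Cantor set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi:U_z\to S^1$ assign to an ordering its base point. The graph of $\pi$ is closed and $S^1$ is compact, so $\pi$ is continuous.

(1) If $\sigma>1$, then the base point $x$ satisfies $\sigma(x)\geq x$, so $x\in\Fix(\sigma)$. Conversely, by {\bf [SP]} each $x\in\Fix(\sigma)$ is the base point of exactly one ordering with $\sigma>1$. In this ordering $X_x=\langle\sigma\rangle$ is convex, so $\sigma$ is the minimal positive element. Thus $\pi$ restricts to a continuous bijection from the compact set $U_z\cap U_\sigma$ onto $\Fix(\sigma)/\Z$, which is therefore a homeomorphism. The sets are disjoint because an ordering has at most one minimal positive element.

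(2) The set $\mP$ is closed. It contains every ordering whose base point has trivial stabilizer, so it is non-empty. It remains to show that $\mP$ has no isolated point. Take an ordering in $\mP$ with base point $x$, and a finite set $F$ of positive elements. We claim that some point is moved up by every element of $F$.

The elements of $F\setminus X_x$ move up all points near $x$. If $F\cap X_x$ is non-empty, then by {\bf [CYC]} it consists of positive powers of one element $g>1$ of $X_x$. It suffices to see that $g$ moves up some points arbitrarily close to $x$. This is {\bf [TR]}, unless $g=\sigma^m$ with $\sigma\in\Sigma^X$. In that case $\sigma<1$ by the definition of $\mP$, so $m<0$. Then $g$ moves up every point outside the nowhere dense set $\Fix(\sigma)$. This proves the claim.

The points moved up by all of $F$ form an open set. So infinitely many of them, distinct modulo $\Z$, have trivial stabilizer. By the uniqueness in {\bf [RIG]}, they give infinitely many members of $\mP$ in which $F$ is positive.
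\end{proof}

\subsection{Separated Schottky subgroups}

We now prepare the subgroups over which we amalgamate. We call $H=\langle z,u_1,\ldots,u_n\rangle\subset B$, where $n\geq0$, a {\em Schottky subgroup} if there are pairwise disjoint closed arcs $A_1^{\pm},\ldots,A_n^{\pm}$ in $S^1$ with
\[ \bar u_i(S^1\setminus \mathrm{int}\,A_i^-)=A_i^+ . \]
We take $u_i$ to be the lift of $\bar u_i$ which has fixed points. Let $D$ be the complement of the arcs. Let $\bar\Lambda$ be the limit set of $\bar H$, which is empty if $n=0$, and let $\Lambda\subset\R$ be its preimage.

We recall the classical properties of such groups. The group $\bar H$ is free on the $\bar u_i$, and its non-trivial elements are hyperbolic. The set $\Lambda$ is closed and nowhere dense, and $H$ acts freely and properly discontinuously on $\R\setminus\Lambda$. The $\bar H$-translates of $D$ are pairwise disjoint, and their closures cover $S^1\setminus\bar\Lambda$.

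\begin{definition}
A Schottky subgroup $H$ is {\em separated} if $\beta\Lambda\cap\Lambda=\emptyset$ for all $\beta\in B\setminus H$.
\end{definition}

\begin{lemma}
\label{lem:separated}
Let $H$ be a separated Schottky subgroup, let $W^+,W^-\subset D$ be disjoint open arcs, and let $\beta\in B$. There is $u\in B$ with the following properties.
\begin{enumerate}
\item $\langle H,u\rangle$ is a separated Schottky subgroup, with new arcs $A^{\pm}\subset W^{\pm}$.
\item $\bar u$ is a product, in some order, of $\bar\beta$ and nine involutions of $\bar B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we work on the circle and omit the bars. A word in $r_1,r_2,r_3$ is reduced if adjacent letters differ. The Cayley graph $T$ of $B$ is the trivalent tree dual to the Farey tessellation. Its ends map onto $S^1$, and two ends have the same image only if that image is a parabolic fixed point. For a non-empty reduced word $w$, let $T(w)$ be the branch consisting of the words which begin with $w$. Its ends map onto a closed arc $I(w)$, and every open arc contains some $I(w)$.

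We use Stallings graphs \cite{st}. Let $\Gamma$ be a finite connected subgraph of $H\backslash T$ which contains the base vertex and carries the fundamental group. The points of $\Lambda$ are the endpoints of the rays of $T$ which project into $\Gamma$. None of them is a parabolic fixed point, since a ray to such a point has an eventually periodic label and would give a parabolic element of $H$. It follows that $H$ is separated if and only if
\begin{equation}
\label{eqn:unique}
\text{no two distinct infinite reduced paths in $\Gamma$ have the same label.}
\end{equation}
Indeed, two such paths are exactly the projections of rays $R$ and $\gamma R$ with $\gamma\notin H$.

Choose $w_\pm$ with $I(w_\pm)\subset W^\pm$. The $H$-translates of these two arcs are pairwise disjoint. So the branches $T(w_\pm)$ embed in $H\backslash T$ as disjoint trees, each attached by one edge. After lengthening $w_\pm$, we may assume that these trees miss $\Gamma$.

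Let $\hat w_\pm$ be the palindrome of odd length which begins with $w_\pm$ and has the last letter of $w_\pm$ in the middle. Put
\[ u=\hat w_+\,s_1\,r_3(r_1r_2)^Nr_3\,s_2\,\beta\,s_3\,\hat w_- , \]
where the letters $s_1,s_2,s_3$ are chosen to make the word reduced. A palindrome of odd length represents an involution, and $(r_1r_2)^N$ is a product of two such palindromes. This gives (2). Moreover, $u$ maps the complement of the interior of $A^-=I(w_-)$ onto an arc $A^+\subset I(w_+)$. So $\langle H,u\rangle$ is a Schottky subgroup.

Write $u=w_+mw_-^{-1}$. Add to $\Gamma$ the paths in $H\backslash T$ which start at the base vertex and are labelled $w_+$ and $w_-$. They end at distinct vertices of valence one. Join these vertices by a new path labelled $m$. In the resulting graph $\Gamma'$ no two edges at a vertex have the same label, so $\Gamma'$ is a Stallings graph of $\langle H,u\rangle$.

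Call the displayed subpath $(r_1r_2)^N$ the {\em marker}. Removing it from $\Gamma'$ leaves $\Gamma$ with some finite trees attached, and this graph does not depend on $N$. Consider the subgraph of $\Gamma'$ formed by the edges labelled $r_1$ or $r_2$. The marker is one of its components. No component is a cycle. Such a cycle would lie in $\Gamma$, and the word $r_1r_2r_1r_2\cdots$ could be read from both ends of one of its $r_1$-edges, contrary to (\ref{eqn:unique}). So for large $N$ all other components are paths shorter than the marker. Then each of the words $(r_1r_2)^N$ and $(r_2r_1)^N$ labels exactly one path in $\Gamma'$.

Now take two infinite reduced paths in $\Gamma'$ with the same label. If they are ever at the same vertex at the same time, they coincide. This happens if one of them traverses the whole marker. Otherwise both eventually stay in $\Gamma$, and it happens by (\ref{eqn:unique}). Hence $\langle H,u\rangle$ is separated.
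\end{proof}

\subsection{Amalgamation in general position}

Let $G\subset\Homeo$ act tamely with special elements $\Sigma$. Let $H\subset B$ be a separated Schottky subgroup, and let $\iota:H\to G$ be an embedding given by conjugation by some element of $\Homeo$. Put
\[ Y=G*_HB, \qquad \mT=\{t\in\Homeo \mid tht^{-1}=\iota(h)\text{ for all }h\in H\}. \]
The set $\mT$ is closed and non-empty. Each $t\in\mT$ defines an action $w\mapsto w^t$ of $Y$, by $g^t=g$ for $g\in G$ and $\beta^t=t\beta t^{-1}$ for $\beta\in B$. We call this the {\em continuous case}.

We also need the {\em smooth case}. There $G$ is the group $C$ of Example \ref{exam:C}, $H=\langle z\rangle$, and $\mT$ is replaced by $\Diff$ with its $C^1$ topology.

\begin{proposition}
\label{prop:generic}
In both cases, there is a dense set of $t\in\mT$ for which the action of $Y$ is tame, with special elements $\Sigma\cup\{p\}$.
\end{proposition}

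Call a closed subset of $\R$ {\em thin} if, in the continuous case, it is nowhere dense, and if, in the smooth case, its bounded parts have upper box dimension less than $1/2$. The fixed point set of a non-trivial element of $G$ or $B$ is thin. The elements of $G$, $B$ and $\mT$, and their inverses, send thin sets to thin sets. In the smooth case, the homeomorphisms in the next lemma are understood to be $C^1$ diffeomorphisms, and closeness refers to the $C^1$ topology.

\begin{lemma}
\label{lem:thin}
Let $J^0\subset\mathrm{int}\,J$, where $J^0$ and $J$ are compact intervals. Each of the following can be achieved by a homeomorphism $\theta$ which is supported in $J$ and is arbitrarily close to the identity.
\begin{enumerate}
\item For given thin sets $Z_1,Z_2$, we have $\theta(Z_1\cap J^0)\cap Z_2=\emptyset$.
\item For a given homeomorphism $f$ of $\R$, the set $\{y\in J^0 \mid \theta(y)=f(y)\}$ is thin.
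\end{enumerate}
\end{lemma}

\begin{proof}
For small $s$ let $\theta_s(y)=y+s\chi(y)$, where $\chi$ is smooth, supported in $J$, and equal to $1$ on $J^0$.

(1) In the smooth case the difference set $(Z_2\cap J)-(Z_1\cap J^0)$ has upper box dimension less than $1$. So we can take $\theta_s$ with $s$ outside it. In the continuous case, cover $Z_1\cap J^0$ by the interiors of finitely many short disjoint closed intervals in $J$. Within each of them, compress the part of $Z_1\cap J^0$ which it contains into a subinterval missing $Z_2$.

(2) For $\theta=\theta_s$ the set in question is a level set of $f-\mathrm{id}$ on $J^0$. All but countably many level sets are nowhere dense. In the smooth case almost all of them are finite, by Sard's theorem.
\end{proof}

Suppose that $J\subset\R\setminus\Lambda$ and that the $H$-translates of $J$ are pairwise disjoint. For $\theta$ supported in $J$, let $\hat\theta$ equal $h\theta h^{-1}$ on each $hJ$, and the identity elsewhere. Then $\hat\theta$ commutes with $H$, so $t\hat\theta\in\mT$ for all $t\in\mT$. Modulo $\Z$, only finitely many translates of $J$ exceed a given length. Hence $t\hat\theta$ tends to $t$ as $\theta$ tends to the identity. We call $t\hat\theta$ a {\em perturbation of $t$ on $J$}. It agrees with $t$ outside $HJ$.

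\begin{proof}[Proof of Proposition \ref{prop:generic}]
{\em Step 1: The orbit graph.}
For $t\in\mT$ we define a bipartite graph. Its vertices are the $G$-orbits and the $B$-orbits in $\R$, where $B$ acts as in Example \ref{exam:B}. Its edges are the $H$-orbits, and the edge $Hy$ joins $By$ to $Gt(y)$. We regard it as a graph of groups, with the point stabilizers as vertex and edge groups. The component of $Gx$ is the quotient of the Bass--Serre tree of $Y$ by $Y_x$. So its fundamental group is $Y_x$ \cite[\S I.5]{se}.

Call the edge $Hy$ {\em rigid} if $y\in\Lambda$, and {\em free} otherwise. A free edge has trivial group. Since $H$ is separated, each $B$-vertex meets at most one rigid edge, and the group of such an edge is the whole group of that vertex. Thus the rigid edges form disjoint stars centered at $G$-vertices, and they can be collapsed without changing the fundamental group.

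Call a vertex {\em marked} if its group is non-trivial and it is either a $G$-vertex, or a $B$-vertex meeting no rigid edge. After the collapse all edge groups are trivial. Hence $Y_x$ is the free product of the groups of the marked vertices of the component and the fundamental group of its underlying graph. Note that every cycle, and every path between two distinct marked vertices, contains a free edge.

The {\em complexity} of a component is its first Betti number plus the number of its marked vertices.

\medskip
{\em Step 2: For a residual set of $t$, every component has complexity at most one.}
A component of larger complexity contains a finite connected subgraph $\Delta$, with $m$ chosen marked vertices, such that $m+b_1(\Delta)=2$. Pick a point $x_v$ in each vertex $v$ of $\Delta$. For an edge $e$ joining a $G$-vertex $v$ to a $B$-vertex $v'$, there are $g_e\in G$ and $\beta_e\in B$ such that $e=Hy_e$ and
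\begin{equation}
\label{eqn:edge}
y_e=\beta_e(x_{v'}), \qquad t(y_e)=g_e(x_v).
\end{equation}
For each free edge choose compact intervals with rational endpoints such that $y_e\in J_e^0\subset\mathrm{int}\,J_e$. We take them so small that the $H$-translates of all the $J_e$ are pairwise disjoint and miss $\Lambda$. For each chosen marked vertex pick a non-trivial element $\gamma_v$ of $G$ or $B$ which fixes $x_v$. Finally pick an integer $M$ bounding all $|x_v|$.

A {\em pattern} consists of the graph $\Delta$, with its edge types and chosen vertices, and the data $g_e,\beta_e,J_e^0,J_e,\gamma_v,M$. Only countably many patterns arise in this way. Given a pattern and any $t\in\mT$, a {\em solution} is a family of points $x_v\in[-M,M]$ which satisfies (\ref{eqn:edge}) and the following conditions: $y_e\in J_e^0$ for free edges, $y_e\in\Lambda$ for rigid edges, and $x_v\in\Fix(\gamma_v)$ for chosen vertices.

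By compactness, the set of $t$ for which a given pattern has a solution is closed. We show that it has empty interior. Fix $t$. A perturbation on $J_e$ affects only the equation of the edge $e$, which becomes
\[ \theta(y_e)=y_e', \qquad\text{where } y'_e=t^{-1}g_e(x_v). \]
The equation of any other edge expresses the point at one end as the image of the point at the other end under a homeomorphism which does not depend on $\theta$.

Suppose that $m\geq1$. If $m=2$, let $e$ be a free edge on the path between the chosen vertices. If $m=1$, let $e$ be a free edge on the cycle. In either case each end of $e$ is joined in $\Delta\setminus e$ to a chosen vertex. So there are thin sets $Z_1,Z_2$, independent of $\theta$, such that every solution has $y_e\in Z_1$ and $y_e'\in Z_2$. Lemma \ref{lem:thin} (1) gives an arbitrarily small perturbation with no solution.

Suppose that $m=0$. Take a spanning tree of $\Delta$ which contains all the rigid edges, and let $e,e'$ be the two remaining edges. The equations of the tree express every $x_v$ as the image of $y_{e'}$ under a fixed homeomorphism. After a perturbation on $J_{e'}$, the equation of $e'$ has the form $\theta(y_{e'})=f(y_{e'})$ with $f$ independent of $\theta$. By Lemma \ref{lem:thin} (2), we can make this equation confine $y_{e'}$ to a thin set. Then $y_e$ and $y'_e$ are confined to thin sets, and a second perturbation, on $J_e$, removes all solutions as before. This completes Step 2.

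\medskip
{\em Step 3: One-sided fixed points.}
Suppose that $w\in Y$ is not conjugate into $G$ or $B$, and let $V$ be a compact interval with rational endpoints. We claim that the closed set
\[ \mathcal{Z}(w,V)=\Bigl\{t\in\mT \Bigm| \max_{x\in V}\,(w^t(x)-x)=0\Bigr\} \]
has empty interior. If not, its interior contains some $t$ as in Step 2. Take $x\in V$ with $w^t(x)=x$. Since $w\in Y_x$, the component of $Gx$ has one cycle and no marked vertex, so all its vertex groups are trivial. Thus $w$ is a positive power of a generator $w_0$ of $Y_x$. This generator corresponds to a closed edge path at $Gx$ which crosses each edge of the cycle exactly once.

Write the edges of this path as $Hy_1,\ldots,Hy_{2l}$. Then $w_0=g_l\beta_l\cdots g_1\beta_1g_0$, where $g_j\in G$ and $\beta_j\in B$ satisfy
\[ g_0(x)=t(y_1),\qquad \beta_j(y_{2j-1})=y_{2j},\qquad g_lt(y_{2l})=x, \]
and $g_jt(y_{2j})=t(y_{2j+1})$ for $0<j<l$. Let $Hy_i$ be a free edge of the cycle. Perturb $t$ on an interval around $y_i$ whose $H$-translates miss all the other $y_j$. In the evaluation of $w_0^t$ at $x$, every factor still sends the old input to the old output, with the exception of the factor $t^{\pm1}$ associated with $y_i$. We choose the perturbation so that the output of this factor increases. Since all factors are increasing, $w_0$ and $w$ now move $x$ up. So $t$ is not an interior point of $\mathcal{Z}(w,V)$, a contradiction.

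\medskip
{\em Step 4: Conclusion.}
By Baire's theorem, there is a dense set of $t$ which satisfy Step 2 and lie in no $\mathcal{Z}(w,V)$. For such $t$, each $Y_x$ is cyclic or is conjugate to a point stabilizer of $G$ or $B$. This gives {\bf [CYC]}.

A fixed point of $\sigma\in\Sigma$ lies in a marked $G$-vertex. A fixed point of $p$ lies in a marked $B$-vertex, because $\bar\Lambda$ contains no parabolic fixed point. By Step 2 the stabilizer in $Y$ equals the vertex group in both cases. This gives {\bf [SP]}.

For elements conjugate into $G$ or $B$, condition {\bf [TR]} is inherited from these groups. Let $w$ be any other element, and let $x\in\Fix(w^t)$. On each rational interval containing $x$ the maximum of $w^t-\mathrm{id}$ is non-negative and non-zero, hence positive. This gives {\bf [TR]} for $w$.
\end{proof}

We apply the smooth case once, and conjugate the resulting action by $t^{-1}$. From now on $G$ denotes the group
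\[ G=C*_{\langle z\rangle}B_0\subset\Diff \]
obtained in this way. Here $B_0$ is a copy of $B$ acting as in Example \ref{exam:B}. The action of $G$ is tame with special elements $c$ and $p_0\in B_0$, and $\Fix(c)/\Z$ is homeomorphic to $K$.

\subsection{Adding one relation}

Next we amalgamate $G$ with a second copy of $B$, over larger and larger subgroups.

\begin{definition}
A {\em gluing of length $n$} consists of a separated Schottky subgroup $H_n=\langle z,u_1,\ldots,u_n\rangle$ of $B$ with arcs $A_i^\pm$, elements $v_1,\ldots,v_n\in G$, and a map $t\in\Homeo$, subject to the following conditions. Put $E_i^\pm=\bar t(A_i^\pm)$, and let $L_i\geq1$ be the maximum of the derivatives of $v_i$ and $v_i^{-1}$.
\begin{enumerate}
\item[(a)] $tu_it^{-1}=v_i$ for all $i$.
\item[(b)] For each $i$ and each sign $\varepsilon$, the derivative of $\bar v_i^{\,\varepsilon}$ is less than $(2L_1\cdots L_{i-1})^{-1}$ on $E_i^\varepsilon$ and on all the arcs $E_j^\pm$ with $j<i$.
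\item[(c)] The action of $Y_n=G*_{H_n}B$ defined by $t$ is tame, with special elements $c,p_0,p$.
\end{enumerate}
\end{definition}

A gluing of length zero exists by Proposition \ref{prop:generic}.

\begin{lemma}[Extension of a gluing]
\label{lem:step}
Suppose that we are given a gluing of length $n$ with map $t$, a neighborhood $\mN$ of $t$ in $\Homeo$, elements $g\in G$ and $\beta\in B$, and an open arc $V\subset S^1$. Then there is a gluing of length $n+1$, with the same $u_i,v_i,A_i^\pm$ for $i\leq n$ and with its map in $\mN$, such that:
\begin{enumerate}
\item $\bar u_{n+1}$ is a product of $\bar\beta$ and nine involutions of $\bar B$;
\item $\bar v_{n+1}$ is a product of $\bar g$ and four involutions of $\bar B_0$;
\item the limit set of $\bar H_{n+1}$ meets $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the circle and omit the bars until the last paragraph. The $H_n$-translates of $D$ have dense union. So there is a closed arc $W\subset D$ with an $H_n$-translate inside $V$. Since the translates of $W$ are disjoint, we can make all the arcs $t(hW)$, $h\in H_n$, as short as we wish by shrinking $W$. Take disjoint open arcs $W^\pm$ in the interior of $W$. Let $u=u_{n+1}$ and $A^\pm\subset W^\pm$ be given by Lemma \ref{lem:separated}. Then (1) holds, and (3) holds because $u$ has a fixed point in $W$.

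We now choose $v=v_{n+1}$. For a hyperbolic element $a$, write $a^+$ and $a^-$ for its attracting and repelling points. Take conjugates $a,b\in B_0$ of the hyperbolic element $r_1r_2$ such that
\[ a^+\in t(W^+),\qquad b^-\in t(W^-),\qquad g(b^+)\neq a^- . \]
This is possible because the orbits of $B_0$ are dense, and distinct axes of a Fuchsian group have no common endpoint. Put $v=a^Ngb^N$. Each of $a^N,b^N$ is a product of two involutions, so (2) holds.

Recall that $g$ is a $C^1$ diffeomorphism. Hence, as $N\to\infty$, the map $v$ converges to the constant $a^+$ in the $C^1$ sense on compact sets missing $b^-$. Likewise $v^{-1}$ converges to $b^-$ on compact sets missing $a^+$. Fix a closed arc $E^-\subset t(W^-)$ with $b^-$ in its interior, and put $E^+=v(S^1\setminus\mathrm{int}\,E^-)$. For large $N$ we have $E^+\subset t(W^+)$, and (b) holds for $i=n+1$ with $E_{n+1}^\pm=E^\pm$.

The elements $v_1,\ldots,v_{n+1}$ play ping-pong on the arcs $E(v_i^{\pm1})=E_i^\pm$. We claim that, for reduced words $s_1\cdots s_{m+1}$ in these elements, the length of the arc $s_1\cdots s_m(E(s_{m+1}))$ tends to zero uniformly as $m\to\infty$. The letter $s_l$ is applied to a subset of $E(s_{l+1})$. Cut the word $s_1\cdots s_m$ after every letter $s_l$ whose index is at least that of $s_{l+1}$. In each block the indices increase strictly, so a block has at most $n+1$ letters. By (b), each block ending at a cut contracts lengths by a factor of at least $2$. The remaining block, if any, expands them by at most $L_1\cdots L_{n+1}$. This proves the claim.

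Let $D'=D\setminus(A^+\cup A^-)$, and define a map $t'$ on the closure of $D'$ as follows. Outside $W$ it equals $t$. It sends the three components of $W\setminus(A^+\cup A^-)$ onto the three components of $t(W)\setminus(E^+\cup E^-)$, preserving their order. Extend $t'$ by the rule $t'u_i=v_it'$ for $i\leq n+1$. The two ping-pong systems have the same cyclic arrangement of arcs. So the extension is a well-defined bijection, preserving cyclic order, between the unions of the translates of the two closed fundamental domains. The first union is dense, and so is the second by the claim. Hence $t'$ extends to a homeomorphism of $S^1$ which conjugates each $u_i$ to $v_i$. It agrees with $t$ outside $H_nW$, and it maps each $hW$ onto $t(hW)$. Thus it is as close to $t$ as we wish.

Lift $t'$ to a map in the interior of $\mN$, and take the lifts of $\bar u,\bar v$ which have fixed points. Then (a) and (b) hold for $t'$. Condition (b) is open in the map. So by Proposition \ref{prop:generic}, a further small change of $t'$ achieves (c) and keeps (a) and (b).
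\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

For $w\in Y_0=G*_{\langle z\rangle}B$, the homeomorphism $w^t$ is defined for every $t\in\Homeo$, and depends continuously on $t$. For $w,w'\in Y_0$ and an integer $k\geq1$, consider the following conditions on $t$.
\begin{enumerate}
\item[(O1)] $w^t$ and $(w')^t$ have no common fixed point.
\item[(O2)] Every fixed point of $w^t$ is at distance less than $1/k$ from a point which $w^t$ moves up.
\end{enumerate}
By the compactness of $S^1$, these conditions define open subsets of $\Homeo$. Enumerate these subsets as $O_1,O_2,\ldots$. Enumerate also the triples $(g,\beta,V)$, where $g\in G$, $\beta\in B$, and $V$ is an open arc with rational endpoints. Fix a complete metric on $\Homeo$.

Start with a gluing of length zero. Given the gluing of length $n$, with map $t_n$, choose an open neighborhood $\mN_n$ of $t_n$ of diameter less than $2^{-n}$. We require its closure to lie in $\mN_{n-1}$ if $n>0$, and in each $O_i$ with $i\leq n$ which contains $t_n$. Then apply Lemma \ref{lem:step} to $\mN_n$ and the next triple.

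The maps $t_n$ converge to some $t\in\Homeo$, and $tu_it^{-1}=v_i$ for all $i$. Put
\[ H=\bigcup_n H_n, \qquad X=G*_HB. \]
The group $X$ is a quotient of every $Y_n$, and $t$ defines an action of $X$. From now on $X$ and its subgroups act in this way.

\begin{lemma}
\label{lem:tame}
The action of $X$ is tame, with special elements $c,p_0,p$.
\end{lemma}

\begin{proof}
By construction, $t$ lies in each $O_i$ which contains all the $t_n$. If the images of $w,w'\in Y_0$ generate a non-cyclic subgroup of $X$, then they do so in each $Y_n$. So all the $t_n$ satisfy (O1), and hence so does $t$. This proves {\bf [CYC]}. If $\sigma$ is special and $w\notin\langle\sigma\rangle$ in $X$, the same argument with $w'=\sigma$ proves {\bf [SP]}. If $w$ is not conjugate in $X$ to a power of a special element, then the same is true in each $Y_n$. So $t$ satisfies (O2) for every $k$, which proves {\bf [TR]}.
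\end{proof}

\begin{lemma}
\label{lem:rigid}
The group $X$ is generated by six square roots of $z$, and its action satisfies {\bf [RIG]}.
\end{lemma}

\begin{proof}
Consider a step whose triple has $g=c$. By Lemma \ref{lem:step} (2), the relation $u_{n+1}=v_{n+1}$ shows that $c\in\langle B_0,B\rangle$. So $X=\langle B_0,B\rangle$, which proves the first assertion.

By Lemma \ref{lem:step} (3), the action of $\bar H$ is conjugate to that of a non-elementary Fuchsian group whose limit set is the whole circle. Such a group has dense orbits, and has a hyperbolic element with one fixed point in each of any two given open arcs (see \cite[\S5.3]{be}). Hence all $H$-orbits in $\R$ are dense, and
\begin{equation}
\label{eqn:separate}
\text{if $x-x'\notin\Z$, then some $h\in H$ satisfies $h(x)>x$ and $h(x')<x'$.}
\end{equation}
In particular, a base point of an ordering is unique modulo $\Z$.

To prove existence, fix a left ordering of $X$ with $z>1$. Since $z$ is central, the elements lying between two powers of $z$ form a subgroup. Every square root $r$ of $z$ satisfies $1<r<z$, so this subgroup is $X$. Thus we may define an integer $\lfloor w\rfloor$ by $z^{\lfloor w\rfloor}\leq w<z^{\lfloor w\rfloor+1}$. For all $w,w'\in X$ we have
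\begin{equation}
\label{eqn:defect}
0\leq\lfloor ww'\rfloor-\lfloor w\rfloor-\lfloor w'\rfloor\leq1, \qquad |ww'(0)-w(0)-w'(0)|\leq 1.
\end{equation}
Put $\delta(w)=\lfloor w\rfloor-w(0)$. Then $|\delta(ww')-\delta(w)-\delta(w')|\leq2$ and $\delta(wz)=\delta(w)$. If $r^2=z$, then $\lfloor r\rfloor=0$ and $0<r(0)<1$, so $|\delta(r)|\leq1$. Thus $\delta$ is a function on $\bar X$, and multiplication on either side by an involution of $\bar B_0$ or $\bar B$ changes it by at most $3$.

Apply this to the relation $u_{n+1}=v_{n+1}$ attached to a triple $(g,\beta,V)$. By Lemma \ref{lem:step} (1) and (2), we get
\[ |\delta(g)-\delta(\beta)|\leq 39 \qquad\text{for all } g\in G,\ \beta\in B. \]
Taking $\beta=1$ or $g=1$, we see that $\delta$ is bounded on $G$ and on $B$. Therefore, by (\ref{eqn:defect}), the suprema
\[ \varphi(w)=\sup_{g\in G}\ g^{-1}(\lfloor gw\rfloor), \qquad \psi(w)=\sup_{\beta\in B}\ \beta^{-1}(\lfloor \beta w\rfloor) \]
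are finite for every $w\in X$. Indeed, $g^{-1}(\lfloor gw\rfloor)=g^{-1}(0)+\lfloor gw\rfloor\leq\delta(g)+\lfloor w\rfloor+2$, and similarly for $\beta$. The maps $\varphi,\psi:X\to\R$ are non-decreasing. Changing the variable in the supremum shows that $\varphi$ is $G$-equivariant and that $\psi$ is $B$-equivariant. In particular, both are $H$-equivariant.

Let $x=\varphi(1)$ and $x'=\psi(1)$. If $h\in H$ and $h(x)>x$, then $h>1$, and so $h(x')\geq x'$. By (\ref{eqn:separate}), $x-x'$ is an integer. After adding this integer to $\psi$, we may assume that $\varphi(h)=\psi(h)=h(x)$ for all $h\in H$.

If $\varphi(w)\neq\psi(w)$ for some $w$, then some point $h(x)$ with $h\in H$ lies strictly between these two numbers. Monotonicity gives both $w<h$ and $h<w$, which is absurd. So $\varphi=\psi$. This map is equivariant under both $G$ and $B$, hence $\varphi(w)=w(x)$ for all $w\in X$. Since $\varphi$ is non-decreasing, $x$ is a base point.
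\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i): This is contained in Lemma \ref{lem:rigid}.

(ii): By Lemmas \ref{lem:tame} and \ref{lem:rigid}, Proposition \ref{prop:criterion} applies to $X$. Take $\sigma=c$, and recall that $\Fix(c)/\Z$ is homeomorphic to $K$.

(iii): Proposition \ref{prop:criterion} gives such a decomposition of $U_z$. The conjugates of $c$ contribute copies of $K$, and those of $p_0$ and $p$ contribute single points. Reversing orderings is a homeomorphism from $U_z$ onto its complement, and the disjoint union of two Cantor sets is a Cantor set.

(iv): By (iii), the set $\LO(X)^{(\alpha)}$ is the union of the Cantor set and the $\alpha$-th derived sets of the open and closed pieces. Pieces of both kinds occur, and a single point has rank one.
\end{proof}

\section{Examples}
\label{sec:exam}

We finish by applying Theorem \ref{thm:main} to some explicit spaces. For a countable ordinal $\alpha\geq1$, let $K_\alpha$ be the ordinal interval $[0,\omega^\alpha]$ with the order topology. Its $\alpha$-th derived set is $\{\omega^\alpha\}$, so $\CB(K_\alpha)=\alpha+1$. Let $K_\alpha^*$ be obtained from $K_\alpha$ and a Cantor set by identifying $\omega^\alpha$ with one point of the Cantor set. Its derived sets decrease strictly until the $\alpha$-th one, which is the Cantor set. So $\CB(K^*_\alpha)=\alpha$.

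\subsection{Groups realizing every countable rank}

\begin{example}
Let $K=K_1$ be a convergent sequence with its limit. Then the two inequalities $z>1$ and $c>1$ are satisfied by a countably infinite set of left orderings of $X$. All but one of them are isolated, and they converge to the remaining one. That ordering becomes isolated once the isolated orderings are deleted, and $\CB(\LO(X))=2$. In particular, Linnell's alternative between finite and uncountable does not pass to open and closed subsets of spaces of left orderings.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
The rank of a compact metrizable space is countable. Rank zero is realized by $\Z^2$ \cite{si}. For countable $\alpha\geq1$, apply Theorem \ref{thm:main} (iv) to $K^*_\alpha$.
\end{proof}

\subsection{Groups with pairwise non-homeomorphic spaces of orderings}

\begin{corollary}
The spaces of left orderings of groups with six generators fall into exactly $2^{\aleph_0}$ homeomorphism types.
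\end{corollary}

\begin{proof}
For an infinite set $S$ of positive integers, let $K_S$ be the one-point compactification of the disjoint union of the $K_n^*$ with $n\in S$. Say that a point has level $j$ if it lies in $K_S^{(j)}\setminus K_S^{(j+1)}$. Then $n\in S$ if and only if some point which lies in all derived sets is a limit of points of level $n-1$, but not of points of level $n$. So the spaces $K_S$ are pairwise non-homeomorphic.

By Theorem \ref{thm:main}, each $K_S$ is an open and closed subset of some $\LO(X)$. A compact metrizable space has only countably many open and closed subsets. Hence $2^{\aleph_0}$ homeomorphism types occur. There cannot be more, since there are only $2^{\aleph_0}$ groups with six generators.
\end{proof}

Two questions are not answered here. Theorem \ref{thm:main} determines which spaces occur as open and closed subsets of spaces of left orderings, but not which occur as the whole space. Also, our presentations use infinitely many relations, and we do not know which ranks occur for finitely presented groups.

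\end{document}
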